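\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}}
\newcommand{\Rat}{\mathcal R}
\newcommand{\rat}{\mathfrak r}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liea}{\mathfrak a}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\Pic}{\mathrm{Pic}^{\mathrm{fact}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

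\begin{document}

\title{Classification of factorizable line bundles on Beilinson--Drinfeld Grassmannians of smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} We classify factorizable line bundles on the Beilinson--Drinfeld Grassmannian $\Gr_G(N)$, for any Lie group $G$ and any connected smooth manifold $N$ of dimension $k\geq 2$. They form an extension of a group of distributions on $N$ by a cohomology group of $N\times B$, where $B$ is the $(k-1)$-connected cover of $BG$. Borisov and Kremnizer constructed such bundles for compact $N$ from multiplicative gerbes with integrable connections. We replace these hypotheses with the exact condition: a multiplicative gerbe transgresses on all oriented $k$-manifolds if and only if its class becomes torsion on $B$. We also compute the fibers of the factorization algebra of global sections.
\end{abstract}

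\section*{Introduction}

The Beilinson--Drinfeld Grassmannian of an algebraic curve parameterizes $G$-bundles trivialized off a finite set of points. Factorizable line bundles on it are a basic source of chiral algebras \cite{BD04}, and they are well understood. Gaitsgory constructed them from central extensions of $G$ by $\mathbf K_2$ \cite{Ga18}, and Tao and Zhao proved that for reductive $G$ in characteristic $0$ all of them arise in this way \cite{TZ21}.

Borisov and Kremnizer defined the Grassmannian $\Gr_G(N)$ for a Lie group $G$ and a smooth manifold $N$ of any dimension $k\geq 2$ \cite{BK18}. Their main theorem states that, for compact $N$, a multiplicative $(k-1)$-gerbe on $G$ with an integrable connection transgresses to a factorizable line bundle on $\Gr_G(N)$, whose global sections form a factorization algebra. This raises three questions. Are there other factorizable line bundles? Can every multiplicative gerbe be transgressed? What are the global sections? We know of no later work on them.

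\subsubsection*{The classification}

In this paper we find \emph{all} factorizable torsors on $\Gr_G(N)$ under any abelian Lie group $A$. The manifold $N$ is connected, but it need not be compact or orientable, and $G$ is arbitrary. Let $B$ be the $(k-1)$-connected cover of $BG$. Theorem \ref{Main} gives an exact sequence
\begin{equation*}
0\longrightarrow H^{k+1}(N\times B,N\times *;A^\delta\otimes\ori)\longrightarrow\Pic(\Gr_G(N),A)\longrightarrow\mathcal D\longrightarrow 0.
\end{equation*}
Here $\mathcal D$ consists of the distributions on $N$ with values in $\Hom(\lieg/[\lieg,\lieg],\liea)$, subject to one integrality condition when $N$ is a compact surface. In particular, for semisimple $G$ the answer is purely topological. It includes line bundles that do not come from gerbes on $G$ (Example \ref{SU2}).

One might hope that the integrable connection of \cite{BK18} can simply be omitted. Theorem \ref{Gerbes} says exactly how far this is true. A multiplicative gerbe with class $\lambda\in H^{k+2}(BG,\Z)$ transgresses on all oriented $k$-manifolds if and only if $\lambda$ becomes torsion on $B$. \emph{For odd $k$ every gerbe satisfies this condition.} On the other hand the basic gerbe on $SU(2)$ transgresses on no surface, so the determinant line bundle of algebraic geometry has no counterpart on the smooth Grassmannian.

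Finally, Theorem \ref{Sections} computes the global sections over every finite subset of $N$. Over one point they are either $0$ or the functions on the discrete group $\pi_{k-1}(G)$. We do not compute sections over families of colliding points.

\subsubsection*{Automatic connections}

The reason for these results is that torsors on $\Gr_G(N)$ acquire connections by themselves. The first instance of this is on the Ran space. In algebraic geometry it is due to Beilinson and Drinfeld for unital factorization algebras (\cite{BD04} \S3.4.7), and to Tao for arbitrary flat sheaves \cite{Ta21}. Our Propositions \ref{RanRigid} and \ref{Descent} adapt their idea to the smooth setting.

The main new step is Proposition \ref{RatRigid}: every torsor on the group of smooth maps $N\to G$ with finitely many moving singular points has a unique connection, and this connection is flat. This is an analogue of Gaitsgory's contractibility of the space of rational maps \cite{Ga13}, but the proof is different. We write a tangent vector as a divergence with respect to the position of an additional singular point, using the kernel of Bogovski\u{\i} \cite{Bo79}, and integrate over this position.

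After that a single distribution obstructs flatness on the Grassmannian, and it remains to classify torsors under discrete groups. There the answer has the form that one expects from the work of Reich \cite{Re12} and Gaitsgory--Lysenko (\cite{GL18} \S3) on factorizable gerbes over curves; the latter authors credit a topological version to Lurie. We give a direct proof for the smooth Grassmannian.

\bigskip

\underline{Plan of the paper:} Section \ref{SecRigid} constructs the automatic connections. In Section \ref{SecGrass} we attach a distribution to each factorizable torsor and determine which distributions occur. Section \ref{SecMain} treats the flat torsors and proves the three theorems. The Appendix states the classical results that we quote.

\medskip

\underline{Notation:} Manifolds are second countable and have no boundary. Throughout, $N$ is a connected manifold of dimension $k\geq 2$ with orientation sheaf $\ori$. \emph{A ball} is an open subset of $N$ diffeomorphic to $\R^k$. The Lie algebras of $G$, $A$ are $\lieg$, $\liea$, and $\lieg^\ab:=\lieg/[\lieg,\lieg]$. We allow $A$ to have any number of components, and $A^\delta$ is $A$ made discrete. Line bundles are identified with $\C^\times$-torsors.

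\tableofcontents

\section{Rigid pre-sheaves}\label{SecRigid}

\subsection{Torsors and connections}

Let $Y$ be a pre-sheaf of sets on the category of manifolds. An element of $Y(S)$ is \emph{a plot over $S$}. Plots over a point and over $\R$ are \emph{points} and \emph{curves}. For a manifold $Z$ we put $Y^Z(S):=Y(S\times Z)$.

\begin{definition} \emph{An $A$-torsor} $M$ on $Y$ assigns to each $y\in Y(S)$ a smooth principal $A$-bundle $M_y\to S$, and to each $f\colon S'\to S$ an isomorphism $f^*M_y\cong M_{f^*y}$, compatibly with composition. \emph{A section} or \emph{a connection} is a compatible family of sections or connections on the $M_y$.

Let $M$ be a torsor on $S\times Y$. \emph{A connection along $Y$} is a connection on each $M|_{s\times Y}$, $s\in S$, such that for all $T\to S$ and $y\in Y(T\times W)$ the horizontal lifts of vectors tangent to $W$ depend smoothly on the point of $T\times W$. We call $Y$ \emph{rigid} if, for all $S$ and $A$, every $A$-torsor on $S\times Y$ has exactly one connection along $Y$. We call this connection \emph{canonical}.
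\end{definition}

On a constant plot every connection is trivial. Torsors with flat connections are the same as $A^\delta$-torsors.

\begin{lemma}\label{Formal} Let $Y$ be rigid.
\begin{enumerate}[label=(\alph*)]
\item Canonical connections are preserved by isomorphisms of torsors, and by pullback to another rigid pre-sheaf. Every map $Y\to A$ is constant along curves.
\item If $Y^{S^1}$ is rigid too, canonical connections on $Y$ are flat.
\end{enumerate}
\end{lemma}
\begin{proof} Part (a) follows from uniqueness, a map $Y\to A$ being an automorphism of the trivial torsor. For (b), holonomy is a map $Y^{S^1}\to A$. By (a) it does not change when we contract a loop in a plot over $\R^d$, so it is trivial on such loops.\end{proof}

We will construct connections from curves. Let $M$ be a torsor on $S\times Y$, let $T\to S$ be a smooth map, and let $y\in Y(T\times\R)$ be a family of curves. \emph{A lift of $y$} is a smooth $A$-invariant lift to $M_y$ of the vector field $\partial_t$ along $T\times 0$. Lifts form a torsor under $C^\infty(T,\liea)$. For a plot over $T\times\R^n$, lifts of its restrictions to the $n$ axes \emph{add up} to a lift of its restriction to the diagonal. In the same way we can form linear combinations with coefficients in $C^\infty(T)$.

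\begin{lemma}\label{Curves} Suppose that each family of curves $y$ is given a lift $h(y)$, naturally in $T$, and that $h(y(ct))=c\,h(y)$ for all constants $c>0$. Then the $h(y)$ are the horizontal lifts of a unique connection along $Y$.\end{lemma}
\begin{proof} Fix $s\in S$ and a plot $y$ over $\R^d$, and trivialize $M_y$. Then $h$ assigns to each smooth $\gamma\colon\R\to\R^d$ an element $\theta(\gamma)\in\liea$, which varies smoothly in finite dimensional families. Write $\gamma(t)=p+tv+t^2r(t)$ and put
\begin{equation*}F(a,b,c):=\theta\big(t\mapsto p+atv+bt^2r(ct)\big).\end{equation*}
By homogeneity $F(0,0,c)=0$, and $F(c,c^2,c)=c\,\theta(\gamma)$ for $c>0$. Differentiating at $c=0$ we get $\theta(\gamma)=\frac{d}{da}\big|_{a=0}\theta(t\mapsto p+atv)$. This depends only on $(p,v)$. It is linear in $v$, and smooth in $p$, $v$ and any further parameters. So we have connections on all plots over Euclidean spaces. They are compatible with all smooth maps, hence they glue over any manifold.\end{proof}

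\subsection{The Ran space}

Let $\Ran(S)$ be the set of finite non-empty subsets $\Phi\subset C^\infty(S,N)$ (\cite{BK18} \S3.1). We call the elements of $\Phi$ \emph{marked points}, and write $\Gamma_\Phi\subset S\times N$ for the union of their graphs.

\begin{proposition}\label{RanRigid} For any manifold $Z$ the pre-sheaf $\Ran^Z$ is rigid. In particular canonical connections on $\Ran$ are flat.\end{proposition}
\begin{proof} Let $\Phi_t$ be a family of curves, and put $\Psi_t:=\Phi_0\cup\Phi_t$. The plot $\Phi_0\cup\Phi_{t_1}\cup\Phi_{t_2}$ restricts to $\Psi$ on both axes and on the diagonal. Adding a lift to itself in this plot is therefore an affine self-map of the lifts of $\Psi$, with linear part $2$. Let $\ell$ be its unique fixed point.

The plot $\Phi_{t_1}\cup\Phi_{t_2}$ restricts to $\Psi$ on both axes and to $\Phi$ on the diagonal. Let $h(\Phi)$ be the sum of two copies of $\ell$ in this plot. The construction is natural and homogeneous, so Lemma \ref{Curves} gives a connection. For any connection the horizontal lift of $\Psi$ is a fixed point as above, hence the horizontal lift of $\Phi$ is $h(\Phi)$.\end{proof}

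\subsection{Rational maps}

\begin{definition} Let $\Rat(S)$ be the group of smooth maps $(S\times N)\setminus\Gamma_\Phi\to G$, for all $\Phi\in\Ran(S)$, that are equal to $1$ outside a closed subset of $S\times N$ proper over $S$. Two maps are identified if they agree where both are defined. Replacing $G$ with the vector space $\lieg$ we obtain a $C^\infty(S)$-module $\rat(S)$.\end{definition}

There is no growth condition near $\Gamma_\Phi$. We start with the linear form of rigidity of $\Rat$.

\begin{lemma}\label{Retraction} Let $Z$ be a compact manifold, and let
\begin{equation*}0\longrightarrow C^\infty(T,\liea)\longrightarrow E(T)\longrightarrow\rat^Z(T)\longrightarrow 0\end{equation*}
be exact sequences of $C^\infty(T)$-modules, natural in manifolds $T$ over a fixed $S$. There is exactly one natural $C^\infty(T)$-linear retraction $I\colon E(T)\to C^\infty(T,\liea)$.\end{lemma}
\begin{proof} First we define derivatives in $E$. In both outer terms an element over $T\times\R$ that restricts to $0$ on $T\times 0$ is uniquely divisible by the coordinate $\epsilon$ of $\R$ (Hadamard's lemma). Then the same is true in $E$: divide the image in $\rat^Z$, lift the quotient, and divide the remainder. So for $e\in E(T\times\R^k)$ we can define $\partial_ie$ as the restriction to $\epsilon=0$ of the difference quotient in the $i$-th coordinate of $\R^k$. The operator $\partial_i$ is $C^\infty(T)$-linear and natural in $T$, it does not increase supports, and on the outer terms it is the usual derivative. Every natural linear retraction commutes with it.

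Let $U=\R^k$ be a ball, and choose $\rho\in C_c^\infty(\R^k)$ with integral $1$. For $x\neq y$ define
\begin{equation*}K(x,y):=(y-x)\int_1^\infty\rho\big(y+r(x-y)\big)\,r^{k-1}dr\in\R^k.\end{equation*}
This is smooth, it vanishes unless $x$ lies in the convex hull of $y$ and $\supp\rho$, and
\begin{equation}\label{Div}\sum_i\frac{\partial K_i}{\partial x_i}=-\int_1^\infty\frac{d}{dr}\Big(r^k\rho\big(y+r(x-y)\big)\Big)dr=\rho(x).\end{equation}
Suppose that the image $f$ of $e\in E(T)$ vanishes for $y\in N$ outside a compact subset of $U$. Regarding $x$ as one more marked point, we have $K_i(x,y)f(y)\in\rat^Z(T\times\R^k)$. Choose pre-images $e_i\in E(T\times\R^k)$. Multiplying by a cut-off function we can assume that they vanish for $x$ outside a compact set. By (\ref{Div}) the element $\rho e-\sum\partial_ie_i$ lies in $C^\infty(T\times\R^k,\liea)$, and we put
\begin{equation}\label{Integral}I_U(e):=\int_{\R^k}\Big(\rho e-\sum_i\partial_ie_i\Big)dx.\end{equation}
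Another choice of the $e_i$ changes the integrand by the divergence of a compactly supported vector field. So $I_U$ is well defined, and therefore natural and linear. It is the identity on $C^\infty(T,\liea)$, where we can take $e_i=0$. If $I$ is any natural linear retraction, the integrand in (\ref{Integral}) equals its own image $\rho I(e)-\sum\partial_iI(e_i)$, hence $I(e)=I_U(e)$.

In general choose a locally finite partition of unity $\{\psi_j\}$ on $N$, with compact supports in balls $U_j$. Since $Z$ is compact, locally on $T$ any $e$ is a finite sum of pre-images $e^j$ of the $\psi_jf$. We have to put $I(e):=\sum I_{U_j}(e^j)$. This is independent of the decomposition, and so it defines the required retraction.\end{proof}

\begin{proposition}\label{RatRigid} For any compact manifold $Z$ the pre-sheaf $\Rat^Z$ is rigid. In particular canonical connections on $\Rat$ are flat.\end{proposition}
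\begin{proof} Let $M$ be a torsor on $S\times\Rat^Z$, and let $g_t$ be a family of curves over $T\to S$. We construct a lift $h(g)$, and check at each step that any connection has to give the same lift. All steps commute with base change. So we can replace $S$ with $T$ and translate $M$ by $g_0$ on the left, i.e.\ assume that $g_0=1$.

\emph{Exponential curves.} For $T'\to S$ let $E(T')$ be the set of pairs consisting of $f\in\rat^Z(T')$ and a lift of $\exp(tf)$. Linear combinations in the plots $\exp(\sum t_if_i)$ make $E(T')$ a $C^\infty(T')$-module, and we obtain an extension as in Lemma \ref{Retraction}. We choose the lift of $\exp(tf)$ that lies in the kernel of $I$. Horizontal lifts of any connection give a natural linear splitting of the extension, so this choice is forced.

\emph{One-sided curves.} Suppose that $b_t=1$ for $t\leq 0$. Over these points $M_b$ is tautologically identified with $M_1$. In local trivializations the identification is an $A$-valued function $\varphi$ on $T\times(-\infty,0]$. The plot $r\mapsto b_{-r^2}$ is constant, so $\varphi(\cdot,-r^2)$ is smooth on $T\times\R$. By Whitney's theorem \ref{Whitney}, $\varphi$ is smooth up to $t=0$, and its derivative there defines a lift of $b$. For any connection the identification is horizontal when $t<0$, so this lift is forced by continuity. Curves with $b_t=1$ for $t\geq 0$ are treated in the same way.

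\emph{Arbitrary curves.} Fix a smooth map $l\colon G\to\lieg$ that is inverse to $\exp$ near $1$. Write $l(g_t)=tf_t$ with $f\in\rat^Z(T\times\R)$, and put $b_t:=\exp(-tf_t)g_t$. Then $b=1$ in a neighbourhood of every point with $t=0$ in the domain of $g$. Therefore, replacing $b$ with $1$ for $t\leq 0$, respectively for $t\geq 0$, we obtain smooth maps $b^+$, $b^-$ on the same domain, and $g_t=\exp(tf_t)b^+_tb^-_t$. The plot
\begin{equation*}\exp(t_1f_{t_2})\,b^+_{t_3}\,b^-_{t_4}\end{equation*}
restricts to $g$ on the diagonal. On the axes it restricts to an exponential curve, a constant curve and two one-sided curves. Let $h(g)$ be the sum of their forced lifts. This is natural in $T$. Rescaling $t$ rescales all four variables, so $h$ is homogeneous, and Lemma \ref{Curves} applies.\end{proof}

\section{Grassmannians and distributions}\label{SecGrass}

\subsection{Forgetting the marked points}

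\begin{definition} A plot over $S$ of \emph{the Beilinson--Drinfeld Grassmannian} $\Gr=\Gr_G(N)$ is an isomorphism class of triples $\xi=(\Phi,P,\tau)$, where $\Phi\in\Ran(S)$, $P$ is a principal $G$-bundle on $S\times N$, and $\tau$ is a section of $P$ over the complement of $\Gamma_\Phi$.

Two plots $\xi$, $\zeta$ with disjoint graphs glue to a plot $\xi\sqcup\zeta$. \emph{A factorizable $A$-torsor} is a torsor $L$ on $\Gr$ with natural isomorphisms $m\colon L_\xi\otimes L_\zeta\to L_{\xi\sqcup\zeta}$ that are associative and commutative. The group of isomorphism classes is denoted by $\Pic(\Gr,A)$.\end{definition}

\begin{remark} In \cite{BK18} \S3.1 the Grassmannian is the group of $G$-valued maps on the punctured germ of $\Gamma_\Phi$, modulo the maps on the whole germ. The clutching construction identifies it with the sub-pre-sheaf of $\Gr$ where $P$ is trivial near $\Gamma_\Phi$. Locally on $S$ every plot is of this kind, so the two pre-sheaves have the same torsors.\end{remark}

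By general position the pair $(S\times N,(S\times N)\setminus\Gamma_\Phi)$ is $(k-1)$-connected. Hence $\tau$ determines a reduction of $P$ to the identity component of $G$, and for $k\geq 3$ a lift to the universal cover of this component. Passing to these groups changes neither $\Gr$ nor $B$. So in all proofs \emph{we assume that $G$ is connected, and simply connected if $k\geq 3$}.

We write $\xi\cup\Psi$ for the plot $\xi$ with additional marked points $\Psi$. Let $\oGr$ be the quotient of $\Gr$ by the identifications $\xi\sim\xi\cup\Psi$.

\begin{proposition}\label{Descent} Pullback is an equivalence from torsors on $\oGr$ to torsors on $\Gr$.\end{proposition}
\begin{proof} Let $L$ be a torsor on $\Gr$, and $\xi=(\Phi,P,\tau)$ a point. The pullback of $L$ along $\Psi\mapsto\xi\cup\Psi$ has a canonical flat connection (Prop.\ \ref{RanRigid}). By Lemma \ref{Formal} the connection for $\xi\cup\Psi'$ is obtained from the one for $\xi$ by pulling back along $\Psi\mapsto\Psi\cup\Psi'$.

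A path $\gamma=(\gamma_1,\ldots,\gamma_n)$ in $N^n$ with both ends in $\Phi^n$ has a holonomy $\theta(\gamma)\in A$. By flatness we can move the coordinates one at a time, so $\theta(\gamma)=\prod\theta(\gamma_i)$. The paths $\gamma_i$ and $(\gamma_i,\gamma_i)$ give the same curve in $\Ran$. Hence $\theta(\gamma_i)=\theta(\gamma_i)^2$, and $\theta(\gamma)=1$.

As $N$ is connected, transport from $\Phi^n$ to $(x_1,\ldots,x_n)$ is now a well defined isomorphism $u\colon L_\xi\to L_{\xi\cup\{x_i\}}$. It depends only on the set $\Phi\cup\{x_i\}$, since repeated points can follow the same path, and points of $\Phi$ need not move. It is transitive, since we can move one group of points before another. For a plot $\xi$ over $S$ choose $\phi\in\Phi$. Then $u$ is the transport along the fibers of $S\times N^n\to S$ from the section $(\phi,\ldots,\phi)$, so it is smooth.

Two plots with the same image in $\oGr$ have a common enlargement, so $u$ descends $L$ to $\oGr$. Isomorphisms of torsors commute with $u$ by Lemma \ref{Formal}. If $L$ comes from $\oGr$, our connections are trivial and $u$ is the tautological identification.\end{proof}

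From now on we do not distinguish between torsors on $\Gr$ and on $\oGr$.

\subsection{The distribution of a torsor}

The group $\Rat$ acts on $\oGr$ by $(P,\tau)g=(P,\tau g)$.

\begin{lemma}\label{Orbit} Near any $s_0\in S$ a plot $\zeta\in\oGr(S)$ is equal to $\xi g$, where $\xi=\zeta(s_0)$ and $g$ is a plot of $\Rat$ with $g(s_0)=1$.\end{lemma}
\begin{proof} Shrink $S$ to a coordinate disc around $s_0$, on which the marked points stay in a compact set. Choose a connection on $P$ such that $\tau$ is parallel outside $S\times C$, with $C\subset N$ compact. Radial transport in $S$ identifies $P$ with $S\times P_{s_0}$, and then $\tau=\tau_{s_0}g$ with $g=1$ outside $S\times C$.\end{proof}

Let $L$ be a torsor on $\oGr$ and $\xi=(P,\tau)$ a point. By Prop.\ \ref{RatRigid} the pullback of $L$ along $g\mapsto\xi g$ has a canonical flat connection $\nabla^\xi$. Left translation by a point $g$ of $\Rat$ takes $\nabla^{\xi g}$ to $\nabla^\xi$.

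A family $a$ of automorphisms of $P$, with support proper over the base, defines a plot $\hat a$ of $\Rat$ by $a\tau=\tau\hat a$. The plot $\xi\hat a$ is constant, because $(P,a\tau)\cong(P,\tau)$. So over $\hat a$ our torsor is tautologically constant, and $\nabla^\xi$ is given by an $\liea$-valued $1$-form. This form is left invariant. For a compactly supported section $X$ of $\ad P$ we define
\begin{equation*}\mu_\xi(X)\in\liea\end{equation*}
to be its value on the tangent vector of $\exp(tX)$ at $t=0$. The plots $\exp(\sum t_iX_i(s))$ show that $\mu_\xi$ is linear, and smooth on smooth families. By Hadamard's lemma any family $a$ with $a(s_0)=1$ is pulled back from such a plot near $s_0$, so the $1$-form at $s_0$ is $\mu_\xi\circ da$. Clearly $\mu_\xi$ is additive in $L$, and by Lemma \ref{Formal} it commutes with restriction to connected open subsets of $N$ containing the marked points.

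By \emph{a distribution} we will mean a continuous linear map $C_c^\infty(N,\lieg^\ab)\to\liea$. Since $G$ is connected, every section $X$ of $\ad P$ has an image $X^\ab\colon N\to\lieg^\ab$.

\begin{proposition}\label{Mu} Let $L$ be any $A$-torsor on $\oGr$.
\begin{enumerate}[label=(\alph*)]
\item The functional $\mu_\xi$ is a distribution applied to $X^\ab$. This distribution depends only on the path component of $\xi$.
\item The restriction of $L$ to this component has a connection if and only if $\mu_\xi=0$. The connection is then unique and flat.
\end{enumerate}\end{proposition}
\begin{proof} (a) Fix $X$. The function $g\mapsto\mu_{(P,\tau g)}(X)$ on $\Rat$ is smooth, as it is read off from $\nabla^\xi$ on the plots $\widehat{\exp(tX)}\,g$. By Lemma \ref{Formal} it is constant along curves. Take the curve $\hat a_t$ with $a_t=\exp(tY)$. The isomorphism $a_t\colon(P,\tau)\to(P,a_t\tau)$ gives $\mu_\xi(a_t^{-1}Xa_t)=\mu_\xi(X)$, and differentiating we get $\mu_\xi([X,Y])=0$. By a partition of unity the brackets span the kernel of $X\mapsto X^\ab$. So $\mu_\xi$ factors through $C_c^\infty(N,\lieg^\ab)$. Constancy along curves in $\Rat$ and Lemma \ref{Orbit} show that the resulting functional is locally constant on every plot.

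Continuity is a standard consequence of smoothness (e.g.\ \cite{KM97} \S2). If it failed, there would be sections $X_j$ supported in one compact set, with $\|X_j\|_{C^j}\leq e^{-j}$ and $|\mu_\xi(X_j)|\geq 1$. Using bump functions we would get a smooth family $X(t)$ with $X(1/j)=X_j$ and $X(0)=0$, on which $\mu_\xi$ is not continuous.

(b) A connection on $L$ pulls back to $\nabla^\xi$. By Lemma \ref{Orbit} it is then unique and flat. It is trivial on constant plots, so $\mu_\xi=0$.

Conversely, suppose that the distribution vanishes. On a plot of the form $\xi g$ we take the connection $g^*\nabla^\xi$. These glue to a connection on $L$, provided that they are independent of the presentation. We compare two presentations at a point $s_0$. Translating on the left we can assume that they are $\xi g=\xi g'$ with $g(s_0)=g'(s_0)=1$. Then $g'=\hat ag$ for a family of automorphisms $a$ with $a(s_0)=1$. The plot $\hat a(s_1)g(s_2)$ shows that the two connections differ at $s_0$ by $\mu_\xi\circ da=0$.\end{proof}

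\begin{proposition}\label{Kernel} If $L$ is factorizable, the distribution $\mu(L):=\mu_\xi$ does not depend on $\xi$. The group $\Pic(\Gr,A^\delta)$ maps isomorphically onto the kernel of $\mu$ in $\Pic(\Gr,A)$.\end{proposition}
\begin{proof} Let $\zeta$ be a point with marked set $\Psi$. The manifold $N':=N\setminus\Psi$ is connected, since $k\geq 2$. By Prop.\ \ref{Descent},
\begin{equation}\label{Slice}m\colon L_\xi\otimes L_\zeta\longrightarrow L_{\xi\sqcup\zeta},\end{equation}
considered as a function of $\xi$, is an isomorphism of torsors on $\oGr_G(N')$. The map $\xi\mapsto\xi\sqcup\zeta$ commutes with the action of rational maps on $N'$. Taking for $\xi$ the trivial point $\mathbf 1$, we get $\mu_\zeta=\mu_{\mathbf 1}$ on $N'$. An isotopy of $N$ joins $\zeta$ to a point whose marked set is disjoint from $\Psi$. So $\mu_\zeta=\mu_{\mathbf 1}$ near $\Psi$ as well.

Suppose that $\mu(L)=0$. By Prop.\ \ref{Mu} the torsor $L$ has a flat connection, and by uniqueness of connections over $N'$ the isomorphism (\ref{Slice}) is horizontal in $\xi$. Likewise it is horizontal in $\zeta$. For disjoint plots over $S$ it is therefore horizontal on $\xi(s_1)\sqcup\zeta(s_2)$ near the diagonal of $S\times S$, and hence on the diagonal. So $L$ comes from a factorizable $A^\delta$-torsor. Conversely, $A^\delta$-torsors descend to $\oGr$, so they induce torsors with $\mu=0$, and every isomorphism between these is horizontal.\end{proof}

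\subsection{Which distributions occur}

\begin{definition}\label{DefD} If $k\geq 3$ or $N$ is not compact, $\mathcal D$ is the group of all distributions. If $N$ is a compact surface, $\mathcal D$ consists of the distributions whose restriction $\lieg\to\liea$ to constant functions is the differential of a homomorphism from the identity component of $G$ to $A$.\end{definition}

\begin{example}\label{Lnu} Let $\nu\colon\Omega_c^1(N,\lieg^\ab)\to\liea$ be continuous and linear. For a point $(P,\tau)$ let $\mathcal C$ be the affine space of connections on $P$ for which $\tau$ is parallel outside a compact set. We define the fiber of $L^\nu$ as
\begin{equation*}\big\{\ell\colon\mathcal C\to A\ \big|\ \ell(\nabla+\omega)=\ell(\nabla)\exp\nu(\omega^\ab)\big\}.\end{equation*}
On any plot there is a smooth family of such connections, with support proper over the base. Evaluation on it trivializes $L^\nu$, and this defines the smooth structure. Connections with disjoint supports can be glued, and $m(\ell,\ell')(\nabla\sqcup\nabla'):=\ell(\nabla)\ell'(\nabla')$ makes $L^\nu$ factorizable.

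The space $\mathcal C$ is the same for $\tau$ and $\tau g$. So the pullback of $L^\nu$ to $\Rat$ is constant, and its canonical connection is the trivial one. The automorphism $\exp X$ changes the abelian part of a connection by $\pm dX^\ab$. Therefore $\mu(L^\nu)=\pm\,\nu\circ d$.\footnote{Here and below $\pm$ is a universal sign, which plays no role.}\end{example}

\begin{example}\label{Lev} Given $y_0\in N$ and a homomorphism $\psi\colon G\to A$, we assign to a plot the $A$-torsor induced from $P|_{S\times y_0}$. This is factorizable, since locally on $S$ one of any two disjoint plots is trivialized at $y_0$. As in Example \ref{Lnu} we find that the distribution is $f\mapsto\pm\, d\psi(f(y_0))$.\end{example}

\begin{proposition}\label{Image} The image of $\mu$ on $\Pic(\Gr,A)$ is $\mathcal D$.\end{proposition}
\begin{proof} If $N$ is not compact, every distribution has the form $\nu\circ d$ by \ref{deRham}, and we use Example \ref{Lnu}. Let $N$ be compact. The restriction to constants of any element of $\mathcal D$ integrates to a homomorphism $G\to A$; for $k\geq 3$ this is because $G$ is simply connected. Subtracting the distribution of Example \ref{Lev}, we again obtain one of the form $\nu\circ d$.

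It remains to prove that on a compact surface the restriction $\bar\mu$ of $\mu(L)$ to constants does integrate. Constant maps give $G\subset\Rat$. They are automorphisms of the trivial bundle, and on $G$ the connection $\nabla^{\mathbf 1}$ is given by the left invariant form $\bar\mu$. We need its holonomy to be trivial. By flatness it is enough to show that every smooth loop $\gamma\colon S^1\to G$ bounds a disc in $\Rat$.

Choose a smooth triangulation of $N$, and a continuous $p\colon N\to\C$ that is affine and injective on each triangle. The inverse of $p$ on a triangle extends to a smooth map $\C\to N$. These extensions form a $\Phi\in\Ran(\C)$, and $\Gamma_\Phi$ contains the compact set $\{(w,y)\,|\,w=p(y)\}\subset\C\times N$. On the complement of this compact set the map $(w-p(y))/|w-p(y)|$ is homotopic to a smooth $S^1$-valued map $q$ that equals $w/|w|$ for large $|w|$. Then $\gamma\circ q\in\Rat(\C)$ restricts to $\gamma$ on a large circle.\end{proof}

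\section{Factorizable torsors, gerbes and global sections}\label{SecMain}

We put $\pi:=\pi_k(B)=\pi_{k-1}(G)$ and $H:=H_{k+1}(B,\Z)$. By \ref{Whitehead}, $H$ is the quotient of $\pi_{k+1}(B)=\pi_k(G)$ by the elements $a\circ\eta$ with $a\in\pi$. We write $D$ for a discrete abelian group.

\subsection{Transgression}\label{SecTrans}

For a pair of spaces let $\mathcal Z^n$ be the groupoid of relative singular $n$-cocycles, whose morphisms are $(n-1)$-cochains modulo coboundaries. A homotopy between maps of pairs gives an isomorphism of pullbacks, which is unchanged by deforming the homotopy. For a manifold $S$ the groupoid $\mathcal Z^1(S;D)$ is equivalent to that of $D$-torsors. We use the usual transgression of cocycles (e.g.\ \cite{FQ93}), after lifting classifying maps to $B$.

Let $\alpha\in\mathcal Z^{k+1}(N\times B,N\times *;D\otimes\ori)$. For a plot $\xi$ over $S$ put $X:=S\times N$ and $X_\xi:=X\setminus\Gamma_\Phi$. Replacing spaces with their singular complexes, we can classify $(P,\tau)$ by a map $(X,X_\xi)\to(BG,*)$. The pair is $(k-1)$-connected, so this map lifts to
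\begin{equation*}c_\xi\colon(X,X_\xi)\longrightarrow(B,*),\end{equation*}
and the space of all these choices is contractible. Hence $\alpha_\xi:=(\mathrm{pr}_N,c_\xi)^*\alpha$ is well defined up to a canonical isomorphism. Since $\Gamma_\Phi$ is proper over $S$, we can take the slant product with a locally finite fundamental cycle of $N$:
\begin{equation*}(\Tr\alpha)_\xi:=\alpha_\xi/[N]\in\mathcal Z^1(S;D).\end{equation*}
This is natural in $S$. Up to a canonical isomorphism it is independent of the cycle, as $N$ has no locally finite homology in degree $k+1$.

Let $\xi$, $\zeta$ be disjoint, so that $X=X_\xi\cup X_\zeta$ and $X_{\xi\sqcup\zeta}=X_\xi\cap X_\zeta$. By Mayer--Vietoris the restriction
\begin{equation*}\mathcal Z^{k+1}(X,X_{\xi\sqcup\zeta})\longrightarrow\mathcal Z^{k+1}(X_\xi,X_{\xi\sqcup\zeta})\times\mathcal Z^{k+1}(X_\zeta,X_{\xi\sqcup\zeta})\end{equation*}
is an equivalence. On $X_\xi$ we have $\alpha_\xi=0$ and a canonical isomorphism $\alpha_\zeta\cong\alpha_{\xi\sqcup\zeta}$, and symmetrically on $X_\zeta$. These determine a unique isomorphism $\alpha_\xi+\alpha_\zeta\cong\alpha_{\xi\sqcup\zeta}$, which is associative and commutative by uniqueness. So $\Tr$ is an additive functor to factorizable $D$-torsors. It commutes with homomorphisms of $D$, and with restriction to open subsets of $N$.

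\subsection{The classification}

Let $U=\R^k$ be a ball. A plot of $\Gr_G(U)$ over a compact $S$ is a bundle on $S\times U$ trivialized near infinity, so it has \emph{a class} in the abelian group $[S,\Omega^kBG]$. Disjoint union of plots that lie in disjoint smaller balls adds the classes, and reversing the orientation of $U$ changes their sign. Let $\Gr_0\subset\Gr_G(U)$ consist of the plots whose only marked point is the constant $0$. Homotopy of plots is the equivalence relation generated by plots over $S\times\R$.

\begin{lemma}\label{Ball} For compact $S$ the class is a bijection from homotopy classes of plots over $S$ to $[S,\Omega^kBG]$, both for $\Gr_G(U)$ and for $\Gr_0$.\end{lemma}
\begin{proof} Call a plot of $\Gr_0$ \emph{a cone} if $P$ is trivial and $\tau(s,y)=g(s,y/|y|)$, where $g\colon S\times S^{k-1}\to G$ is smooth and equal to $1$ at a base point $y_0\in S^{k-1}$. Its class is that of $g\colon S\to\Omega^{k-1}G\simeq\Omega^kBG$. By smooth approximation every class is represented by a cone, and cones with the same class are homotopic. So it is enough to deform any plot to a cone.

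Choose $R$ such that all marked points stay in $|y|<R$, and a connection on $P$ such that $\tau$ is parallel for $|y|\geq R$. We trivialize $P$ by radial transport in $U$, normalized by $\tau(s,Ry_0)=1$. Now $\tau$ is a $G$-valued function, constant along rays for $|y|\geq R$. Let $\epsilon(t)\geq 0$ be smooth, with $\epsilon(0)=0$ and $\epsilon(1)=1$. Take the marked points $\epsilon\Phi$, and the section that equals $\tau(s,y/\epsilon)$ where $\epsilon>0$ and $\tau(s,Ry/|y|)$ where $\epsilon=0$. The two formulas agree for $|y|>\epsilon R$, so this is smooth off the graphs. It is the required homotopy, and it preserves $\Gr_0$.\end{proof}

In particular path components of $\Gr_G(U)$ are labeled by $\pi$. A closed chain of curves can be made stationary near the junctions, and then it glues to a plot over $S^1$, once we extend every marked point from its arc to the whole circle. By Prop.\ \ref{Descent} this does not affect holonomy. So the holonomy of a $D$-torsor on $\Gr_G(U)$ is a function on $[S^1,\Omega^kBG]=\pi\oplus\pi_{k+1}(B)$, where the first summand consists of the constant loops.

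\begin{proposition}\label{Discrete} Transgression is an isomorphism
\begin{equation*}H^{k+1}(N\times B,N\times *;D\otimes\ori)\longrightarrow\Pic(\Gr,D).\end{equation*}\end{proposition}
\begin{proof} Suppose first that $D$ is divisible, and let $L$ be a factorizable $D$-torsor.

\emph{The first invariant.} On a ball $U$ the holonomy of $L$ is additive, because of $m$, and it is trivial on constant loops. So it is a homomorphism $\chi\colon\pi_{k+1}(B)\to D$. Let $\xi_v$, $v\in\R^k$, be the translates of a cone of class $a\in\pi$, and let $e_v$ be a section of $L$ over this plot. Then $m(e_v,e_{-v})$ is a section over $\xi_v\sqcup\xi_{-v}$, $v\neq 0$. It is invariant under $v\mapsto-v$, as $m$ is commutative. Hence the loop that exchanges $v$ and $-v$ along a half circle has trivial holonomy. By \ref{Exchange} this loop has class $(2a,\pm a\circ\eta)$. So $\chi$ factors through $H$. It is compatible with inclusions of balls, and we obtain
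\begin{equation*}\chi(L)\in H^0(N,\Hom(H,D)\otimes\ori).\end{equation*}

\emph{The second invariant.} Suppose that $\chi(L)=0$. Then the sections of $L$ over the component $a\in\pi$ of $\Gr_G(U)$ form a $D$-torsor $E_a$. Any two pairs of disjoint points of classes $(a,b)$ can be joined through disjoint pairs: since $k\geq 2$, an isotopy moves the two marked sets into two fixed disjoint balls, and there we use Lemma \ref{Ball}. Therefore $m$ gives well defined maps $E_a\times E_b\to E_{a+b}$. They make $\bigsqcup E_a$ an abelian group, which is an extension of $\pi$ by $D$.

Splittings of this extension are the same as factorizable trivializations of $L$ over $U$. They exist, since $D$ is divisible, and they form a torsor under $\Hom(\pi,D)$. Restriction to a smaller ball is bijective. So we have a torsor on $N$, with a class
\begin{equation*}\kappa(L)\in H^1(N,\Hom(\pi,D)\otimes\ori).\end{equation*}
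Both invariants are additive in $L$.

If also $\kappa(L)=0$, choose compatible factorizable trivializations $e_U$ over all balls. Write a point of $\Gr$ as $\xi_1\sqcup\ldots\sqcup\xi_n$, where each $\xi_i$ has one marked point, and choose disjoint balls $U_i$ around these points. Define $e(\xi):=m(e_{U_1}(\xi_1),\ldots,e_{U_n}(\xi_n))$. In any plot the nearby points decompose into pieces that lie in the same $U_i$. The same formula holds for these pieces, because each $e_{U_i}$ is factorizable. So $e$ is smooth, and it is a factorizable trivialization of $L$.

\emph{Comparison.} Since $D$ is divisible, the reduced cochain complex of $B$ is equivalent to its cohomology, which starts with $\Hom(\pi,D)$ in degree $k$ and $\Hom(H,D)$ in degree $k+1$. So the Leray spectral sequence over $N$ gives a split exact sequence
\begin{equation}\label{Leray}\begin{split}0\to H^1(N,\Hom(\pi,D)\otimes\ori)&\to H^{k+1}(N\times B,N\times *;D\otimes\ori)\\&\to H^0(N,\Hom(H,D)\otimes\ori)\to 0.\end{split}\end{equation}
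The projection is restriction to balls. A cocycle $\alpha$ in its kernel corresponds to the torsor of local trivializations of $\alpha$.

By construction the holonomy of $\Tr\alpha$ along a loop of class $b\in\pi_{k+1}(B)$ is, up to sign, the value of $\alpha$ on the Hurewicz image of $b$. So $\chi\circ\Tr$ is the projection in (\ref{Leray}), up to sign. Likewise an automorphism $\beta\in\Hom(\pi,D)$ of $\alpha|_{U\times B}$ acts on $\Tr\alpha$ over the component $a$ by $\pm\beta(a)$. Hence, for $\alpha$ in the kernel, $\Tr$ is a bijection from local trivializations of $\alpha$ to those of $\Tr\alpha$, and $\kappa\circ\Tr$ is an isomorphism on the kernel. It follows that $\Tr$ is injective. It is surjective, because twisting $L$ by transgressions we can kill first $\chi$ and then $\kappa$. The same bijection identifies $H^k(N\times B,N\times *;D\otimes\ori)$ with the group $\mathrm{Aut}(D)$ of factorizable automorphisms of the trivial torsor.

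\emph{General $D$.} Choose an exact sequence $0\to D\to D'\to D''\to 0$ with $D'$, $D''$ divisible. A factorizable $D$-torsor is a factorizable $D'$-torsor with a factorizable trivialization of the induced $D''$-torsor. This gives an exact sequence
\begin{equation*}\mathrm{Aut}(D')\to\mathrm{Aut}(D'')\to\Pic(\Gr,D)\to\Pic(\Gr,D')\to\Pic(\Gr,D'').\end{equation*}
The functor $\Tr$ maps the long exact sequence in cohomology to this one, and the five lemma finishes the proof.\end{proof}

Combining Propositions \ref{Kernel}, \ref{Image} and \ref{Discrete} we obtain the main result.

\begin{theorem}\label{Main} Let $N$ be a connected manifold of dimension $k\geq 2$, let $G$ be a Lie group, and let $A$ be an abelian Lie group. Let $B$ be the $(k-1)$-connected cover of $BG$, and let $\mathcal D$ be as in Def.\ \ref{DefD}. The following sequence is exact:
\begin{equation*}0\longrightarrow H^{k+1}(N\times B,N\times *;A^\delta\otimes\ori)\overset{\Tr}\longrightarrow\Pic(\Gr_G(N),A)\overset{\mu}\longrightarrow\mathcal D\longrightarrow 0.\end{equation*}
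\end{theorem}

\begin{example}\label{SU2} If $N$ is oriented and $\lieg=[\lieg,\lieg]$, then $\mathcal D=0$, and (\ref{Leray}) gives
\begin{equation*}\Pic(\Gr_G(N),\C^\times)\cong\Hom(H,\C^\times)\oplus H^1(N,\Hom(\pi,\C^\times)).\end{equation*}
For $G=SU(2)$ we use \ref{Toda} and find the following groups.
\begin{equation*}\begin{array}{c|c|c|c|c|c}k&2&3&4&5&6\\\hline
\Pic&0&\C^\times&H^1(N,\C^\times)&H^1(N,\Z/2)&\Z/6\oplus H^1(N,\Z/2)\end{array}\end{equation*}
For $k=6$ take a compact $S$ with a map to $\Omega^6BG$ that is bijective on $\pi_1$, e.g.\ the boundary of a regular neighbourhood in $\R^5$ of $S^1\cup_{12}e^2$. On the corresponding plot the generator of $\Z/6$ has non-trivial holonomy on the finite group $H_1(S)$, hence a non-zero Chern class. But $H^8(BG,\Z)$ is generated by $c_2^2$, which vanishes on $B$. So this line bundle is not the transgression of any multiplicative gerbe on $G$.\end{example}

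\subsection{Which gerbes transgress}

A multiplicative $(k-1)$-gerbe on $G$, i.e.\ a morphism of smooth stacks $\mathbb BG\to\mathbb B^{k+1}\C^\times$, has a characteristic class $\lambda\in H^{k+2}(BG,\Z)$. We write $\lambda_B$ for its pullback to $B$. For oriented $N$ we say that a line bundle $L$ on $\Gr_G(N)$ \emph{transgresses $\lambda$} if for every plot $\xi$
\begin{equation*}c_1(L_\xi)=c_\xi^*\lambda_B/[N]\in H^2(S,\Z).\end{equation*}
The right hand side is the integral over $N$ of the characteristic class of $(P,\tau)$.

\begin{theorem}\label{Gerbes} For $k\geq 2$ and $\lambda\in H^{k+2}(BG,\Z)$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every connected oriented $k$-manifold $N$ there is a factorizable line bundle on $\Gr_G(N)$ that transgresses $\lambda$.
\item For $N=\R^k/\Z^k$ there is a line bundle on $\Gr_G(N)$, factorizable or not, that transgresses $\lambda$.
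\item The class $\lambda_B$ is torsion.
\end{enumerate}
If $k\geq 3$, the torus in (b) can be replaced with any connected oriented $k$-manifold, and (c) holds if and only if $\lambda$ vanishes on $\pi_{k+2}(BG)$. In particular the conditions always hold for odd $k$.\end{theorem}
\begin{proof} If (c) holds, $\lambda_B$ is the Bockstein of some $\alpha\in H^{k+1}(B,\C^\times)$. The Bockstein commutes with slant products, and it takes a flat line bundle to its Chern class, both up to sign. So $\Tr\alpha$ or its inverse transgresses $\lambda$, and we have (a). Clearly (a) implies (b).

For the converse we observe that \emph{if $N'$ is connected and not compact, any line bundle $L$ on $\Gr_G(N')$ has zero real Chern class on every plot}. Indeed, on a given path component we can choose $\nu$ such that $L\otimes L^\nu$ has zero distribution, by \ref{deRham}. This product is flat (Prop.\ \ref{Mu}), and $L^\nu$ is trivial on each plot.

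Suppose that $L$ transgresses $\lambda$ on some $N$. By Lemma \ref{Ball} any $b\in\pi_{k+2}(BG)$ is the class of a plot over $S^2$ that lies in a ball. The Chern number of $L$ on this plot is $\pm\lambda(b)$, and by our observation it is $0$. So $\lambda$ vanishes on $\pi_{k+2}(BG)$. For $k\geq 3$ this is equivalent to (c) by \ref{Hurewicz}, as the homology groups of $B$ are finitely generated. For odd $k$ the group $\pi_{k+2}(BG)$ is finite by \ref{Lie}.

It remains to deduce (c) from (b) when $k=2$. If $\lambda_B$ is not torsion, by \ref{Lie} there is a homomorphism $U(1)\to G$ that pulls $\lambda$ back to $nc_1^2$ with $n\neq 0$. Let $S=N=\R^2/\Z^2$, and let $\Gamma_1$, $\Gamma_2$ be the graphs of $s\mapsto(s_1,0)$ and $s\mapsto(0,s_2)$. Each $\Gamma_i$ is the transverse zero set of a section of a complex line bundle on $S\times N$. The product of these sections defines a plot of $\Gr_{U(1)}(N)$, and hence of $\Gr_G(N)$. On this plot $L$ has Chern number
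\begin{equation*}n\,(\Gamma_1+\Gamma_2)^2=2n\,\Gamma_1\cdot\Gamma_2=\pm 2n.\end{equation*}
But the marked points lie in the non-compact surface $N\setminus\{(\frac12,\frac12)\}$, which contradicts the observation.\end{proof}

\begin{remark} The proof shows that vanishing on $\pi_{k+2}(BG)$ is necessary for every $N$ and every $k\geq 2$. So for $2\leq q\leq n$ the Chern class $c_q$ of $SU(n)$ is not transgressed by any line bundle on the Grassmannian of any oriented $(2q-2)$-manifold. The case $q=2$ is the basic gerbe.\end{remark}

\subsection{Global sections}

For a finite set $\Phi\subset N$ let $\Gr_\Phi$ be the fiber of $\Gr\to\Ran$, i.e.\ the pre-sheaf of plots with constant marked set $\Phi$. Given a factorizable line bundle $L$, let $\mathcal A_\Phi$ be the vector space of its sections over $\Gr_\Phi$. These spaces are the fibers of the factorization algebra of global sections (cf.\ \cite{BK18} \S3.3).

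\begin{theorem}\label{Sections} If every $x\in\Phi$ lies in a ball $U$ such that $L$ is trivial on $\Gr_G(U)$, then $\mathcal A_\Phi$ is isomorphic to the space of all functions $\pi_{k-1}(G)^\Phi\to\C$. Otherwise $\mathcal A_\Phi=0$. In both cases $m$ identifies $\mathcal A_\Phi$ with the tensor product of the $\mathcal A_x$, $x\in\Phi$, completed in the topology of pointwise convergence.\end{theorem}
\begin{proof} We have $\Gr_\Phi=\prod\Gr_x$, and $m$ identifies $L$ with an exterior product. We first consider one point $x$ and a section $\sigma\in\mathcal A_x$.

Let $x\in\supp\mu(L)$, and let $\xi=(P,\tau)$ be a point of $\Gr_x$. Choose sections $X_j$ of $\ad P$ with supports shrinking to $x$ and $|\mu_\xi(X_j)|=1$. Choose bump functions $\varphi_j(t)$, with disjoint supports in $t>0$ tending to $0$, such that $\varphi_j(1/j)=1$. Then $a_t:=\exp(\sum\varphi_j(t)X_j)$ is smooth away from $(0,x)\in\R\times N$. So $\hat a_t$ is a curve in $\Rat$, and $\xi\hat a_t$ is a curve in $\Gr_x$ that is constant for $t>0$. In a $\nabla^\xi$-horizontal frame over this curve $\sigma$ is a smooth function on $\R$, which for $t>0$ equals
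\begin{equation*}C\exp\Big(\pm\sum_j\varphi_j(t)\mu_\xi(X_j)\Big)\end{equation*}
for some constant $C$. This has no limit at $t=0$ unless $C=0$. So $\sigma(\xi)=0$, and $\mathcal A_x=0$.

Now let $\mu(L)$ vanish on a ball $U=\R^k$ with origin $x$, so that $L$ is flat over $U$. We claim that $\sigma$ is horizontal. A curve in $\Gr_x$ is given by a smooth map $g\colon\R\times(U\setminus 0)\to G$. Choose $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$, and define
\begin{equation*}g'(t,\epsilon,y):=\begin{cases}g\big(t\beta(|y|/\epsilon),y\big),&\epsilon>0,\\ g(0,y),&\epsilon\leq 0.\end{cases}\end{equation*}
This is smooth for $y\neq 0$, so it is a plot of $\Gr_x$ over $\R^2$. For $\epsilon>0$ it has the same germ along $y=0$ as $g$, so it is pulled back from our curve. For $\epsilon<0$ it is constant. In a horizontal frame $\sigma$ is therefore a smooth function of $(t,\epsilon)$, which is independent of $\epsilon$ for $\epsilon>0$ and constant for $\epsilon<0$. Such a function is constant, and the claim follows.

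By Lemma \ref{Ball} the components of $\Gr_x$ are labeled by $\pi$, and on each of them the holonomy is $\chi(L|_U)$. If $\chi(L|_U)\neq 0$, there are no non-zero horizontal sections. If $\chi(L|_U)=0$, then $L$ is trivial over $U$ (Prop.\ \ref{Discrete}), and $\mathcal A_x$ consists of the functions on $\pi$.

For general $\Phi$ we apply this in each variable, fixing the others. A section vanishes if one of the $\mathcal A_x$ does. Otherwise it is horizontal in each variable, hence horizontal, and so it is a function on $\pi^\Phi$. Conversely every such function is a section. The last claim follows from this description.\end{proof}

\appendix

\section{Classical results}

We write $\eta\in\pi_{k+1}(S^k)$ for the Hopf map and its suspensions.

\begin{enumerate}[label=(A\arabic*)]
\item\label{Whitney} A smooth function $F(p,r)$ on $\R^d\times\R$ that is even in $r$ equals $F_1(p,r^2)$ for a smooth $F_1$ \cite{Wh43}.
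\item\label{deRham} A continuous linear functional on $C_c^\infty(N)$ that vanishes on the kernel of $d$ equals $\nu\circ d$ for a continuous linear functional $\nu$ on $\Omega^1_c(N)$ (\cite{dR84} Ch.\ IV). For connected non-compact $N$ this kernel is $0$.
\item\label{Whitehead} For a $(k-1)$-connected space $B$, $k\geq 2$, the Hurewicz map $\pi_{k+1}(B)\to H_{k+1}(B,\Z)$ is surjective, and its kernel is generated by the $a\circ\eta$ with $a\in\pi_k(B)$ \cite{Wh50}.
\item\label{Exchange} Let $v$ run through half of a great circle in the unit sphere of $\R^k$. Collapsing the complement of the two discs of radius $\frac12$ around $\pm v$, and identifying the discs by translation, we obtain a loop in $\Omega^kS^k$. Its class in $\Z\oplus\pi_{k+1}(S^k)$ is $(2,\pm\eta)$. Indeed, for $k=2$ its Pontryagin submanifold is the closure of a braid with one crossing, with the blackboard framing, so the Hopf invariant is $\pm 1$. The general case is a suspension of this one.
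\item\label{Hurewicz} For a $(k-1)$-connected space $B$, $k\geq 2$, the map $\pi_i(B)\otimes\Q\to H_i(B,\Q)$ is surjective for $0<i\leq 2k-1$ (e.g.\ \cite{KK04}).
\item\label{Lie} A connected Lie group $G$ is homotopy equivalent to a maximal compact subgroup. Its homotopy groups are finitely generated, and they are finite in even degrees. The ring $H^*(BG,\Q)$ embeds in the ring of polynomials on the cocharacter lattice of a maximal compact torus (e.g.\ \cite{MT91}).
\item\label{Toda} The groups $\pi_i(S^3)$ for $i=3,4,5,6$ are $\Z$, $\Z/2$, $\Z/2$, $\Z/12$, and composition with $\eta$ is non-zero on each of the first three \cite{To62}.
\end{enumerate}

\end{document}
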